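\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\bfz}{{\mathbf z}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfT}{{\mathbf T}}
\newcommand{\B}{{\mathbb B}^3}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\X}{{\mathbb X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ \ }
\newcommand{\pf}{\par\medskip{\em Proof}:\ \ }
\newcommand{\qed}{\quad$\Box$\par\medskip}

\begin{document}

\title{The Exact Range of Stability for a Free Boundary Problem Modeling the Growth of Tumors with Fluid Tissues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial stationary solution of a tumor model in which a Stokes flow with source $g(\sigma)$ and surface tension $\gamma$ is coupled to the nutrient equation $\eps\partial_t\sigma=\Delta\sigma-f(\sigma)$. Wu and Cui found a threshold $\gamma_*$ separating stability from instability when $\eps$ lies below an unspecified constant depending on $\gamma$. We remove this restriction. For general increasing $f$ and $g$, the solution is exponentially stable modulo translations whenever $\gamma>\gamma_*$ and $\eps\le\frac{19}{21}\min f'/g'$, and the constant $\frac{19}{21}$ is optimal. For $\gamma<\gamma_*$ it is unstable for every $\eps>0$. We then determine all pairs $(\eps,\gamma)$ for which exponential stability holds. For convex $f$ and $g$ they form the region below a single curve. For concave $g$, stability can be lost and later regained as $\eps$ increases.
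\end{abstract}

\section{Introduction}

We consider the following free boundary problem for a tumor occupying a bounded domain $\Omega(t)\subset\mathbb R^3$:
\begin{align}
&\eps\partial_t\sigma=\Delta\sigma-f(\sigma)&&\text{in }\Omega(t),\tag{1.1}\\
&\nabla\cdot\bfv=g(\sigma),\qquad -\Delta\bfv+\nabla p-\tfrac13\nabla(\nabla\cdot\bfv)=0&&\text{in }\Omega(t),\tag{1.2}\\
&\sigma=1,\qquad \bfT(\bfv,p)\bfn=-\gamma\kappa\bfn,\qquad V_n=\bfv\cdot\bfn&&\text{on }\partial\Omega(t),\tag{1.3}\\
&\int_{\Omega(t)}\bfv\,dx=0,\qquad\int_{\Omega(t)}\bfv\times x\,dx=0,\tag{1.4}
\end{align}
with $\Omega(0)$ and $\sigma(0,\cdot)$ given. Here $\sigma$ is the nutrient concentration, $\bfv$ the velocity, $p$ the pressure, and
$$
\bfT(\bfv,p)=\nabla\bfv+(\nabla\bfv)^T-(p+\tfrac23\nabla\cdot\bfv){\mathbf I}
$$
the stress tensor. The boundary has outward normal $\bfn$, normal velocity $V_n$ and mean curvature $\kappa$, with $\kappa=1$ on the unit sphere. The constant $\gamma>0$ is the surface tension, and $\eps>0$ compares the time scale of diffusion with that of growth. The viscosity and the external concentration have been scaled to $1$. Our standing assumptions are those of \cite{WC2}:
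\medskip

(A1) $f\in C^\infty[0,\infty)$, $f'>0$ and $f(0)=0$;

(A2) $g\in C^\infty[0,\infty)$, $g'>0$ and $g(\tilde\sigma)=0$ for some $\tilde\sigma>0$;

(A3) $\tilde\sigma<1$.
\medskip

\noindent They guarantee a unique radial stationary solution $(\sigma_s,\bfv_s,p_s)$, defined on a ball of radius $R_s$ \cite[Theorem A]{WC1}.

The model goes back to Franks et al.\ \cite{Fra}. Friedman \cite{Fr} proved local well-posedness and asked whether the radial solution is asymptotically stable. For linear $f$ and $g$, Friedman and Hu \cite{FH3} found the stability threshold of the {\em linearized} problem and showed that it need not coincide with the first stationary bifurcation point. Oscillatory instabilities caused by slow diffusion have also been computed numerically in a closely related model \cite{MR}. For the nonlinear problem with general $f$ and $g$, Wu and Cui obtained a threshold $\gamma_*$ when $\eps=0$ \cite{WC1}. In \cite[Theorem 1.1]{WC2} they proved stability for $\gamma>\gamma_*$ and $\eps<\eps_0(\gamma)$, and instability for $\gamma<\gamma_*$ and small $\eps$. Their argument perturbs the case $\eps=0$ and does not identify $\eps_0(\gamma)$. To our knowledge it is the strongest nonlinear result on (1.1)--(1.4). When Darcy's law replaces the Stokes equations, nonlinear stability is known up to the linear threshold for linear $f$ and $g$ \cite{FH1,FH2,HZH}, and for small $\eps$ when $f$ and $g$ are general \cite{Cui}.

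In this paper both $\eps$ and the functions $f$, $g$ are arbitrary. Some notation is needed to state the results. We take $R_s=1$. The rescaling that achieves this replaces $(\eps,f,\gamma)$ by $(R_s^2\eps,R_s^2f,\gamma/R_s)$, so it does not affect condition (1.10) below. Write $x=r\omega$ with $\omega\in\Sp=\partial\B$. For a small function $\rho$ on $\Sp$, let $\Pi\rho$ be its harmonic extension to $\B$ and put $\Phi_\rho(x)=(1+\Pi\rho(x))x$. A tumor with boundary $r=1+\rho(\omega)$ is described by
$$
U=(\sigma\circ\Phi_\rho-\sigma_s,\ \rho)\in\X_0:=(H^2\cap H^1_0)(\B)\times H^{5/2}(\Sp).
$$
This space contains the H\"older spaces in which the proof in \cite{WC2} is carried out. We denote its norm by $\|\cdot\|$. We continue $(\sigma_s,\bfv_s,p_s)$ slightly beyond $r=1$ as a radial solution of (1.1)--(1.2), and the subscript $[x_0]$ marks the translate of the stationary solution by a small vector $x_0$.

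The stationary solution is called {\em exponentially stable} if for each $m\in\mathbb N$ there are $\delta,C,\alpha>0$ with the following property. Every initial value with $\|U_0\|<\delta$ gives a unique global solution, and there is $x_0$ such that
\begin{equation}
\|U(t)-U_{[x_0]}\|\le Ce^{-\alpha t}\|U_0\|\qquad(t\ge0)\tag{1.5}
\end{equation}
and, for $t\ge1$,
\begin{equation}
\|(\sigma,\bfv,p)(t)-(\sigma,\bfv,p)_{[x_0]}\|_{C^m(\overline{\Omega(t)})}+\|\rho(t)-\rho_{[x_0]}\|_{C^m(\Sp)}\le Ce^{-\alpha t}\|U_0\|.\tag{1.6}
\end{equation}
It is called {\em unstable} if there is $\delta>0$ such that some solutions with smooth initial values, arbitrarily small in any $C^m$ norm, reach distance at least $\delta$ in $\X_0$ from all the translates $U_{[x_0]}$.

Put $q(r)=f'(\sigma_s(r))$, $q_0=\min_{[0,1]} q$ and
$$
L_l=\partial_r^2+\frac2r\partial_r-\frac{l(l+1)}{r^2}-q(r),\qquad l=0,1,2,\dots
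$$
For $\re z>-q_0$ let $u_l(r,z)$ be the solution of $L_lu=zu$ that is regular at $r=0$ and equals $1$ at $r=1$. Define
\begin{equation}
h_l(z)=\sigma_s'(1)\int_0^1g'(\sigma_s)u_l(r,z)r^{l+2}dr,\qquad \tau_l=-h_l'(0),\qquad\bar\eps=\frac1{\tau_1}.\tag{1.7}
\end{equation}
We shall see that $\tau_l>0$. Let $a_0=a_1=0$, $b_0=b_1=1$, and for $l\ge2$
\begin{equation}
a_l=\frac{l(l+2)(2l+1)}{4(2l^2+4l+3)},\qquad b_l=\frac{(2l+3)(l+1)}{2l^2+4l+3}.\tag{1.8}
\end{equation}
In this notation the threshold of \cite{WC1,WC2} is
\begin{equation}
\gamma_*=\max_{l\ge2}\gamma_l,\qquad\gamma_l=\frac{b_l}{a_l}\,[g(1)-h_l(0)].\tag{1.9}
\end{equation}

\head{Theorem 1.1}{\em Assume $(A1)$--$(A3)$.

$(i)$ The stationary solution is exponentially stable if $\gamma>\gamma_*$ and
\begin{equation}
0<\eps\le\frac{19}{21}\,\min_{0\le s\le1}\frac{f'(s)}{g'(s)}.\tag{1.10}
\end{equation}

$(ii)$ Assertion $(i)$ is false with any larger constant in place of $19/21$, even for convex $f$ and $g$.

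$(iii)$ The stationary solution is unstable if $\gamma<\gamma_*$, for every $\eps>0$. It is also unstable if $\eps>\bar\eps$, for every $\gamma>0$.}
\medskip

To cover the remaining parameters we use the functions
$$
P_l(\xi)=a_l\gamma+b_l[\re h_l(i\xi)-g(1)],\qquad S_l(\xi)=-\frac{b_l}{\xi}\im h_l(i\xi)\qquad(\xi>0),
$$
which do not depend on $\eps$. For $\gamma>\gamma_*$ set
\begin{align*}
\mathcal C_\gamma&=\{(l,\xi):\ l\ne1,\ \xi>0,\ P_l(\xi)=0,\ S_l(\xi)>\tau_1\},\\
E_\gamma&=\{\bar\eps\}\cup\{1/S_l(\xi):\ (l,\xi)\in\mathcal C_\gamma\}.
\end{align*}
Give a pair $(l,\xi)\in\mathcal C_\gamma$ the index $1$ if $P_l$ passes from positive to negative values at $\xi$, the index $-1$ if it passes from negative to positive values, and the index $0$ otherwise. Let $N(\eps,\gamma)$ be the sum of the indices of the pairs with $\eps S_l(\xi)>1$.

\head{Theorem 1.2}{\em Assume $(A1)$--$(A3)$. For $\gamma>\gamma_*$ the sets $\mathcal C_\gamma$ and $E_\gamma$ are finite. The stationary solution is exponentially stable if and only if
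$$
\gamma>\gamma_*,\qquad\eps<\bar\eps,\qquad\eps\notin E_\gamma,\qquad N(\eps,\gamma)=0.
$$
In all other cases it is unstable, except possibly when $\gamma=\gamma_*$ or $\eps\in E_\gamma$. In particular, $\eps_*(\gamma):=\min E_\gamma$ is the largest $\eps_0$ for which exponential stability holds throughout $0<\eps<\eps_0$.}

\head{Theorem 1.3}{\em $(i)$ Assume $(A1)$--$(A3)$, and let $f$ and $g$ be convex on $[0,1]$. For $\gamma>\gamma_*$, the stationary solution is exponentially stable if $\eps<\eps_*(\gamma)$ and unstable if $\eps>\eps_*(\gamma)$. The function $\eps_*$ is continuous and nondecreasing, and it is constant for $\gamma\ge\frac{21}{10}g(1)$.

$(ii)$ There are a linear $f$ and a concave $g$ satisfying $(A1)$--$(A3)$, a value $\gamma>\gamma_*$, and numbers $\eps_1<\eps_2$, such that the stationary solution is unstable for $\eps=\eps_1$ and exponentially stable for $\eps=\eps_2$.}
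\medskip

Theorem 1.3$(i)$ includes linear $f$ and $g$, and so answers Friedman's question with no smallness condition on $\eps$. In the borderline cases of Theorem 1.2 we exclude exponential stability, but we do not decide Lyapunov stability.

Instead of perturbing the case $\eps=0$, we reduce the spectral problem to one scalar equation for each $l$ and show that $h_l$ is the Laplace transform of a positive measure. This replaces the Bessel function identities available in the linear case. The number $21/19$ is $\max_lb_l=b_2$. For convex $f$ and $g$ we prove in addition that the residues of $h_l$ are nonnegative.

Section 2 rewrites the problem as an evolution equation in a Hilbert space. Section 3 derives the scalar equations for the spectrum of its linearization, and Section 4 locates their roots. The theorems are proved in Section 5.

\section{Reduction of the problem}

The reduction follows the scheme of \cite{WC1,WC2}, but uses Sobolev spaces and a Hanzawa transformation $\Phi_\rho$ that commutes with rotations. Let $\X=L^2(\B)\times H^{3/2}(\Sp)$, and let $\mathbb O$ be a small open ball about $0$ in $\X_0$. All norms are taken rotation invariant.

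For $(u,\rho)\in\mathbb O$ the map $\Phi_\rho\in H^3(\B)$ is $C^1$-close to the identity. It is therefore a diffeomorphism of $\B$ onto $\Omega_\rho=\{r<1+\rho(\omega)\}$. Put $\nabla_\rho=(D\Phi_\rho)^{-T}\nabla$ and $J_\rho=\det D\Phi_\rho$. Let $\bfT_\rho$ be $\bfT$ with $\nabla_\rho$ in place of $\nabla$, and let $\bfn_\rho$, $\kappa_\rho$ be the pull-backs of $\bfn$, $\kappa$. A tilde denotes composition with $\Phi_\rho$; from now on $\tilde\sigma=\sigma_s+u$.

Let $\mathcal Z$ be the space of rigid velocity fields $\mathbf a+\mathbf b\times x$, and define
\begin{multline*}
\mathcal L_\rho(\bfv,p,\bfz)=\Big(\nabla_\rho\cdot\bfv,\ \ \bfz\circ\Phi_\rho-\nabla_\rho\cdot\bfT_\rho(\bfv,p),\ \ \bfT_\rho(\bfv,p)\bfn_\rho,\\
\int_{\B}\bfv J_\rho\,dx,\ \int_{\B}\bfv\times\Phi_\rho\,J_\rho\,dx\Big).
\end{multline*}
By the classical theory of the traction problem for the Stokes system (see \cite{GP} and \cite[Chapter IV]{BF}), for every integer $k\ge2$
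\begin{equation}
\mathcal L_0:H^k\times H^{k-1}\times\mathcal Z\to H^{k-1}\times H^{k-2}\times H^{k-3/2}(\Sp)\times\mathbb R^6\tag{2.1}
\end{equation}
is an isomorphism.

\head{Lemma 2.1}{\em For $(u,\rho)\in\mathbb O$, equations $(1.2)$, $(1.4)$ and the stress condition in $(1.3)$ have a unique solution on $\Omega_\rho$ with $(\tilde\bfv,\tilde p)\in H^2\times H^1$, and it is a smooth function of $(u,\rho)$. For each $k\ge2$ this function is also smooth from a neighborhood of $0$ in $H^k(\B)\times H^{k+1/2}(\Sp)$ into $H^k\times H^{k-1}$.}

\pf The space $H^k(\B)$ is an algebra that acts by multiplication on $H^{k-1}$ and $H^{k-2}$. Similarly $H^{k-1/2}(\Sp)$ is an algebra acting on $H^{k-3/2}(\Sp)$. Hence $\mathcal L_\rho$, as an operator between the spaces in (2.1), depends smoothly on $\rho\in H^{k+1/2}$ and is invertible for small $\rho$. The data $g(\tilde\sigma)\in H^k$ and $\kappa_\rho\bfn_\rho\in H^{k-3/2}$ are smooth in $(u,\rho)$ as well. Set
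$$
(\tilde\bfv,\tilde p,\bfz)=\mathcal L_\rho^{-1}(g(\tilde\sigma),0,-\gamma\kappa_\rho\bfn_\rho,0,0).
$$
The second equation in (1.2) says that $\nabla\cdot\bfT=0$, so it remains to show that $\bfz=0$. Integration by parts gives $\int_{\Omega_\rho}|\bfz|^2=-\gamma\int_{\partial\Omega_\rho}\kappa\bfn\cdot\bfz$. This vanishes because rigid motions preserve area.\qed

The kinematic condition in (1.3) now reads $\partial_t\rho=\mathcal G(u,\rho)$, where
$$
\mathcal G(u,\rho)=\tilde\bfv|_{\Sp}\cdot\Big(\omega-\frac{\nabla_\omega\rho}{1+\rho}\Big).
$$
By the chain rule, (1.1)--(1.4) becomes
\begin{equation}
\frac{dU}{dt}=\F(U),\qquad U(0)=U_0,\tag{2.2}
\end{equation}
with
$$
\F(u,\rho)=\Big(\eps^{-1}[\nabla_\rho\cdot\nabla_\rho\tilde\sigma-f(\tilde\sigma)]+(\Pi\mathcal G)\,x\cdot\nabla_\rho\tilde\sigma,\ \ \mathcal G\Big).
$$
Lemma 2.1 and the same multiplication properties give $\F\in C^\infty(\mathbb O,\X)$. Moreover $\F$ commutes with rotations and $\F(U_{[x_0]})=0$. By a solution on $[0,T]$ we mean a function in $C([0,T],\mathbb O)\cap C^1([0,T],\X)$ that satisfies (2.2).

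\section{Linearization of $\F(U)$}

In this section we compute $\A=D\F(0)$ and describe its spectrum in the closed right half-plane. The stationary solution satisfies $0<\sigma_s\le1$ and $\sigma_s'>0$ on $(0,1]$. Its velocity is $\bfv_s=v_s(r)\omega$, and
\begin{equation}
v_s=\frac1{r^2}\int_0^rg(\sigma_s(t))t^2dt,\quad v_s(1)=0,\quad v_s'(1)=g(1),\quad p_s=\gamma+\tfrac43g(\sigma_s).\tag{3.1}
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Sp)$. For $(u,\eta)\in\X_0$ put
$$
M\eta=r\sigma_s'(r)\Pi\eta,\qquad\phi=u-M\eta,
$$
so that $\phi=-\sigma_s'(1)\eta$ on $\Sp$. The next lemma recasts the linearization in \cite[Section 3]{WC2}. We derive it directly, since we need (3.3) for arbitrary $\phi$.

\head{Lemma 3.1}{\em We have
\begin{equation}
\A(u,\eta)=\big(\eps^{-1}(\Delta-q)\phi+M\mathcal K,\ \mathcal K\big),\tag{3.2}
\end{equation}
where, for every real spherical harmonic $Y$ of degree $l$,
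\begin{equation}
\langle\mathcal K,Y\rangle=(b_lg(1)-a_l\gamma)\langle\eta,Y\rangle+b_l\int_{\B}g'(\sigma_s)\phi\,r^lY\,dx.\tag{3.3}
\end{equation}}

\pf By density we may take $(u,\eta)$ smooth. At $U=t(u,\eta)$ we can write
$$
(\tilde\sigma,\tilde\bfv,\tilde p)=(\sigma_s,\bfv_s,p_s)\circ\Phi_{t\eta}+t(\phi,\dot\bfv,\dot p)+O(t^2).
$$
The first term solves the transformed stationary equations in the interior exactly. Collecting terms of order $t$ and using (3.1), we obtain (3.2) with $\mathcal K=g(1)\eta+\dot\bfv\cdot\omega$, together with
$$
\nabla\cdot\dot\bfv=g'(\sigma_s)\phi,\qquad\nabla\cdot\bfT(\dot\bfv,\dot p)=0,\qquad\int_{\B}\dot\bfv=\int_{\B}\dot\bfv\times x=0.
$$
The tensor $\bfT(\bfv_s,p_s)$ has the eigenvalue $-\gamma-4v_s/r$ in the radial direction and $-\gamma+2v_s/r-2g(\sigma_s)$ in the tangential directions. Also $\bfn_{t\eta}=\omega-t\nabla_\omega\eta+O(t^2)$ and $\kappa_{t\eta}=1-t(\eta+\frac12\Delta_\omega\eta)+O(t^2)$. The stress condition therefore gives
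\begin{equation}
\bfT(\dot\bfv,\dot p)\omega=\big[\gamma(\eta+\tfrac12\Delta_\omega\eta)+4g(1)\eta\big]\omega-2g(1)\nabla_\omega\eta\quad\text{on }\Sp.\tag{3.4}
\end{equation}

Let $\mathcal Y=r^lY$. If $l\le1$, then $\nabla\mathcal Y$ is constant, and (3.3) follows from the divergence theorem for $\mathcal Y\dot\bfv$. If $l\ge2$, put
$$
\bfw=\Big[(l+3)r^2-\frac{l(l+2)}{l-1}\Big]\nabla\mathcal Y-2l\,\mathcal Yx,\qquad\pi=2(2l+3)(l+1)\mathcal Y.
$$
Then $\nabla\cdot\bfw=0$ and $\Delta\bfw=\nabla\pi$, and on $\Sp$
$$
\bfw=-\frac{l(2l+1)Y\omega+3\nabla_\omega Y}{l-1},\qquad\bfT(\bfw,\pi)\omega=-2(2l^2+4l+3)Y\omega.
$$
Green's formula reads
$$
\int_{\Sp}\bfT(\bfw,\pi)\omega\cdot\dot\bfv=\int_{\Sp}\bfT(\dot\bfv,\dot p)\omega\cdot\bfw-\int_{\B}\pi\,\nabla\cdot\dot\bfv.
$$
Inserting (3.4), we find
$$
-2(2l^2+4l+3)\langle\dot\bfv\cdot\omega,Y\rangle=\Big[\frac\gamma2l(l+2)(2l+1)-2lg(1)\Big]\langle\eta,Y\rangle-\int_{\B}\pi g'(\sigma_s)\phi.
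$$
Since $b_l=1+l/(2l^2+4l+3)$, this is (3.3).\qed

\head{Lemma 3.2}{\em The operator $\A$, with the dense domain $\X_0$, generates an analytic semigroup on $\X$ and has compact resolvent.}

\pf Let $\Lambda$ multiply spherical harmonics of degree $l$ by $l$. The operator $\A_0=\operatorname{diag}(\eps^{-1}\Delta,-\frac\gamma4\Lambda)$ is self-adjoint and nonpositive in $\X$, with domain $\X_0$. The sequences $b_l$ and $a_l-l/4$ are bounded. The last term of (3.3) is the normal velocity produced by the source $g'(\sigma_s)\phi$ with zero traction, so by (2.1) it defines a bounded map $H^1(\B)\to H^{3/2}(\Sp)$. Finally, $M$ is bounded from $H^{3/2}(\Sp)$ to $H^2(\B)$ and from $L^2(\Sp)$ to $L^2(\B)$. Hence
$$
\|(\A-\A_0)(u,\eta)\|_{\X}\le C(\|u\|_{H^1}+\|\eta\|_{H^{3/2}}).
$$
Thus $\A-\A_0$ has $\A_0$-bound zero, and $\A$ generates an analytic semigroup. The embedding $\X_0\subset\X$ is compact.\qed

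Let $\mathcal R_l(z)=(z-L_l)^{-1}$ be the resolvent in $L^2((0,1),r^2dr)$, with regularity at $0$ and the Dirichlet condition at $1$. For real $z>-q_0$ it is symmetric and, by the maximum principle, preserves positivity. We omit the argument $z$ from $\mathcal R_l$ and $u_l$ when $z=0$.

Differentiating the equation for $\sigma_s$ gives $L_1\sigma_s'=0$. With (3.1) this yields
\begin{equation}
u_1=\frac{\sigma_s'}{\sigma_s'(1)},\qquad h_1(0)=\int_0^1\big(g(\sigma_s)\big)'r^3dr=g(1).\tag{3.5}
\end{equation}
Since $\partial_zu_l(\cdot,z)=-\mathcal R_l(z)u_l(\cdot,z)$, we also have
\begin{equation}
\tau_l=\sigma_s'(1)\int_0^1g'(\sigma_s)(\mathcal R_lu_l)\,r^{l+2}dr>0.\tag{3.6}
\end{equation}
Define
\begin{equation}
D_l(\lambda)=\lambda+a_l\gamma+b_l[h_l(\eps\lambda)-g(1)].\tag{3.7}
\end{equation}
Then $D_1(0)=0$ and $D_1'(0)=1-\eps\tau_1$.

The map $x_0\mapsto U_{[x_0]}$ is a smooth immersion near $0$. Its tangent space $\mathbb T\subset\ker\A$ consists of the vectors $U_Y$ with $\eta=Y$ and $\phi=-\sigma_s'Y$, where $Y$ has degree $1$. Let $\hat\A$ be the operator induced by $\A$ on $\X/\mathbb T$.

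\head{Lemma 3.3}{\em The spectrum of $\hat\A$ in $\re\lambda\ge0$ consists exactly of the zeros there of $D_1(\lambda)/\lambda$ and of the functions $D_l$ with $l\ne1$.}

\pf The spectra of $\A$ and $\hat\A$ consist of eigenvalues and agree away from $0$. By (3.2), $\A(u,\eta)=\lambda(u,\eta)$ means that $\mathcal K=\lambda\eta$ and $(\Delta-q)\phi=\eps\lambda\phi$. These equations decouple in spherical harmonics. If $\eta=cY$ with $Y$ of degree $l$, the second equation and the boundary condition give $\phi=-c\,\sigma_s'(1)u_l(r,\eps\lambda)Y$. The first equation then becomes $cD_l(\lambda)=0$. This settles the case $\lambda\ne0$.

Next, $0$ is an eigenvalue of $\hat\A$ if and only if $\A U\in\mathbb T$ for some $U\notin\mathbb T$. In degree $l\ne1$ this means $D_l(0)=0$. In degree $1$ we may subtract an element of $\mathbb T$ and take $U=(w(r)Y,0)$. The equation $\A U=cU_Y$ is then equivalent to $w=c\eps\mathcal R_1\sigma_s'$ and $\mathcal K=cY$. By (3.3), (3.5) and (3.6), this $w$ gives $\mathcal K=c\eps\tau_1Y$. So a nonzero solution exists exactly when $\eps\tau_1=1$.\qed

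\section{Zeros of the functions $D_l$}

\head{Lemma 4.1}{\em $(i)$ We have $|h_l(z)|\le h_l(\re z)$ for $\re z>-q_0$, and
\begin{equation}
|h_l(z)|\le h_l(0),\qquad|h_l(z)-h_l(0)|\le\tau_l|z|\qquad\text{for }\re z\ge0.\tag{4.1}
\end{equation}

$(ii)$ The sequences $h_l(0)$ and $\tau_l$ decrease strictly to $0$.

$(iii)$ $\tau_0<K:=\max_{[0,1]}g'/f'$.}

\pf $(i)$ For real $z>-q_0$ the maximum principle gives $0<u_l(r,z)\le r^l$ on $(0,1]$. Hence
$$
(-\partial_z)^nu_l(\cdot,z)=n!\,\mathcal R_l(z)^nu_l(\cdot,z)\ge0,
$$
and so $(-1)^nh_l^{(n)}\ge0$ on $(-q_0,\infty)$ for all $n$. By Bernstein's theorem \cite[Chapter IV]{Wid}, such a function is a Laplace transform,
$$
h_l(z)=\int_{[0,\infty)}e^{-zt}\,d\nu_l(t),
$$
of a positive measure $\nu_l$. The formula extends analytically to $\re z>-q_0$, and $\tau_l=\int t\,d\nu_l$. The assertions follow, because $|e^{-zt}-1|\le t|z|$ for $\re z\ge0$.

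$(ii)$ Since $L_l-L_{l+1}=2(l+1)r^{-2}$, we have
\begin{align*}
-L_l(u_l-u_{l+1})&=2(l+1)r^{-2}u_{l+1},\\
-L_l(\mathcal R_lu_l-\mathcal R_{l+1}u_{l+1})&=u_l-u_{l+1}+2(l+1)r^{-2}\mathcal R_{l+1}u_{l+1}.
\end{align*}
Both differences vanish at $r=1$, so both are positive in $(0,1)$. This proves monotonicity. Convergence to $0$ follows from $u_l\le r^l$ and $\mathcal R_lu_l\le r^l/q_0$.

$(iii)$ From $-L_lr^l=qr^l$ we get $\mathcal R_l(qr^l)=r^l-u_l$. Using $g'(\sigma_s)\le Kq$ and the symmetry of $\mathcal R_l$ in (3.6), we obtain
\begin{equation}
\tau_l\le K\sigma_s'(1)\int_0^1u_l(r^l-u_l)r^2dr,\tag{4.2}
\end{equation}
with equality if $g'=Kf'$. Now $(r^2u_0')'=r^2qu_0\ge0$, so $L_1(ru_0)=2u_0'\ge0$. It follows that $ru_0\le u_1=\sigma_s'/\sigma_s'(1)$. Therefore $\tau_0\le K\int_0^1r\sigma_s'\,dr<K$.\qed

By (1.9), (3.5) and Lemma 4.1$(ii)$,
\begin{equation}
D_0(0)=h_0(0)-h_1(0)>0,\qquad D_l(0)=a_l(\gamma-\gamma_l)\quad(l\ge2).\tag{4.3}
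\end{equation}
We also record from (1.8) that
\begin{equation}
b_2=\frac{21}{19},\qquad b_l\le\frac{12}{11}\quad(l\ne2),\qquad\frac{b_l}{a_l}\le\frac{b_2}{a_2}=\frac{21}{10}\quad(l\ge2).\tag{4.4}
\end{equation}

\head{Lemma 4.2}{\em Let $\gamma>\gamma_*$ and $\eps b_l\tau_l<1$. If $l\ne1$, then $D_l$ has no zero in $\re\lambda\ge0$. If $l=1$, the same holds for $D_1(\lambda)/\lambda$.}

\pf Since $D_l(0)\ge0$, (4.1) gives for $\re\lambda\ge0$
$$
|D_l(\lambda)|\ge|\lambda+D_l(0)|-\eps b_l\tau_l|\lambda|\ge(1-\eps b_l\tau_l)|\lambda|.
$$
For $l\neq1$ the point $\lambda=0$ is excluded by (4.3).\qed

For larger $\eps$ we use the argument principle in the following standard form.

\head{Lemma 4.3}{\em Let $D$ be holomorphic near $\{\re\lambda\ge0\}$, real on the real axis, and without zeros on the imaginary axis. Suppose that $D(0)>0$ and that $D(\lambda)=c\lambda+O(1)$ in this half-plane, with $c>0$. Consider the points $\xi>0$ where $\re D(i\xi)=0$ and $\im D(i\xi)<0$. Suppose that $\re D(i\xi)$ passes from positive to negative at $n_+$ of them and from negative to positive at $n_-$ of them. Then $D$ has exactly $2(n_+-n_-)$ zeros in $\re\lambda>0$, counted with multiplicity.}

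\pf Let $\vartheta(\xi)$ be the continuous argument of $D(i\xi)$ with $\vartheta(0)=0$. It crosses the levels $-\pi/2+2\pi\mathbb Z$ downward $n_+$ times and upward $n_-$ times, and its limit is $\pi/2$ modulo $2\pi$. Hence $\vartheta(\infty)=\pi/2-2\pi(n_+-n_-)$. Along the boundary of a large right half-disc, the total change of $\arg D$ is $\pi-2\vartheta(\infty)=4\pi(n_+-n_-)$.\qed

For linear $f$ and $g$, the next lemma is the partial fraction expansion of a Bessel quotient used by Friedman and Hu \cite{FH1}. Our proof for convex functions compares the areas of consecutive arches of an eigenfunction, in the spirit of Makai \cite{Mak}, by means of an energy of Sonin type.

\head{Lemma 4.4}{\em If $f$ and $g$ are convex on $[0,1]$, then for each $l$
$$
h_l(z)=\sum_{j\ge1}\frac{\beta_j}{z+\mu_j}\qquad\text{with }\mu_j>0,\ \beta_j\ge0.
$$
Consequently $\re h_l(i\xi)$ and $S_l(\xi)$ decrease strictly to $0$ on $(0,\infty)$.}

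\pf Put $d=2l+2$. Let $\psi_j$ be the eigenfunctions, orthonormal in $L^2(r^ddr)$, of
$$
(r^d\psi')'+(\mu-q)r^d\psi=0,\qquad\psi\text{ regular at }0,\qquad\psi(1)=0,
$$
and let $\mu_j>q_0$ be the eigenvalues. By Green's formula, the $j$-th Fourier coefficient of $r^{-l}u_l(r,z)$ is $-\psi_j'(1)/(z+\mu_j)$. Parseval's identity gives the expansion, absolutely convergent, with
$$
\beta_j=-\sigma_s'(1)\psi_j'(1)\int_0^1g'(\sigma_s)\psi_j\,r^ddr.
$$

Fix $j$ and drop the index. Let $r_1<\dots<r_n=1$ be the zeros of $\psi$, put $r_0=0$, and let $A_i=\int_{r_{i-1}}^{r_i}|\psi|r^ddr$. We claim that $A_i\le A_{i+1}$ for $1\le i<n$.

Put $Z=r^d\psi'$ and $c=\mu-q(r_i)$, and choose the sign of $\psi$ so that $Z(r_i)>0$. Since $f$ is convex, $q$ is nondecreasing. We must have $c>0$; otherwise $Z$ would be nondecreasing on $(r_i,r_{i+1})$ and $\psi$ could not return to zero. Define
$$
X(r)=Z(r_i)-c\int_{r_i}^r\psi(t)t^ddt.
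$$
On $(r_{i-1},r_{i+1})$ we have $(Z-X)'=(q-q(r_i))r^d\psi\ge0$, and $Z-X$ vanishes at $r_i$. Thus $\psi(Z-X)\ge0$ on this interval, and
$$
(X^2+cr^{2d}\psi^2)'=2cr^d\psi(Z-X)+2cd\,r^{2d-1}\psi^2\ge0.
$$
Evaluating at $r_{i-1}$, $r_i$ and $r_{i+1}$, we get
$$
(Z(r_i)-cA_i)^2\le Z(r_i)^2\le(Z(r_i)-cA_{i+1})^2.
$$
Hence $cA_i\le2Z(r_i)\le cA_{i+1}$, which proves the claim.

Since $g$ is convex, $g'(\sigma_s)$ is positive and nondecreasing. So the numbers $\int_{r_{i-1}}^{r_i}g'(\sigma_s)|\psi|r^ddr$ are also nondecreasing in $i$. Their alternating sum $\int_0^1g'(\sigma_s)\psi r^ddr$ is therefore zero or has the sign of $\psi$ on $(r_{n-1},1)$, which is the sign of $-\psi'(1)$. Thus $\beta_j\ge0$. The $\beta_j$ do not all vanish, and the last assertion follows from
$$
\re h_l(i\xi)=\sum_j\frac{\beta_j\mu_j}{\mu_j^2+\xi^2},\qquad S_l(\xi)=b_l\sum_j\frac{\beta_j}{\mu_j^2+\xi^2}.\qquad\Box
$$

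Both of our counterexamples are tumors in which the nutrient penetrates only a thin rim. Fix $F$ satisfying (A1), and $G\in C^\infty[0,\infty)$ with $G'>0$. For $k>0$ let $\sigma_k$ solve $\Delta\sigma=k^2F(\sigma)$ in $\B$ with boundary value $1$, and let $c_k$ be the mean of $G(\sigma_k)$ over $\B$. Then
\begin{equation}
f=k^2F,\qquad g=G-c_k\tag{4.5}
\end{equation}
satisfy (A1)--(A3), with $R_s=1$ and $\sigma_s=\sigma_k$. Put $F_0=\min_{[0,1]}F'$. For $\re\zeta>-F_0$ let $\Sigma(t)$ and $W(t,\zeta)$ be the decaying solutions on $[0,\infty)$ of
$$
\Sigma''=F(\Sigma),\qquad W''=(F'(\Sigma)+\zeta)W,\qquad\Sigma(0)=W(0,\zeta)=1.
$$

\head{Lemma 4.5}{\em For the functions $(4.5)$, as $k\to\infty$ we have $\gamma_*\to0$ and, for each $l$,
$$
h_l(k^2\zeta)\to h_\infty(\zeta):=|\Sigma'(0)|\int_0^\infty G'(\Sigma)W(t,\zeta)\,dt
$$
locally uniformly in $\re\zeta>-F_0$. In particular $g(1)\to h_\infty(0)$ and $k^2\tau_l\to-h_\infty'(0)$.}

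\pf First let $\zeta$ be real, and put $t=k(1-r)$. As functions of $t\in(0,k)$, $\Sigma_k=r\sigma_k$ and $W_k=ru_l(r,k^2\zeta)$ satisfy
$$
\Sigma_k''=rF(\Sigma_k/r),\qquad W_k''=\Big(F'(\sigma_k)+\zeta+\frac{l(l+1)}{k^2r^2}\Big)W_k.
$$
Both equal $1$ at $t=0$ and $0$ at $t=k$. By comparison,
$$
0\le\Sigma_k\le e^{-t\sqrt{F_0}},\qquad0\le W_k\le e^{-t\sqrt{F_0+\zeta}}.
$$
Decaying solutions of the limit equations are unique by the maximum principle. Compactness therefore gives $\Sigma_k\to\Sigma$ and $W_k\to W$ in $C^1_{\rm loc}[0,\infty)$. By dominated convergence,
$$
h_l(k^2\zeta)=\frac{\sigma_k'(1)}k\int_0^kG'(\sigma_k)W_k\,r^{l+1}dt\to h_\infty(\zeta).
$$
Lemma 4.1$(i)$ and Vitali's theorem extend the convergence to complex $\zeta$. Finally, each $\gamma_l=(b_l/a_l)(h_1(0)-h_l(0))$ tends to $0$, and $0<\gamma_l\le Ch_1(0)/l$ with an absolute constant $C$. Hence $\gamma_*\to0$.\qed

\section{The proofs of Theorems 1.1--1.3}

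We first pass from the spectrum to the nonlinear equation. The methods here are standard: Angenent's parameter trick \cite{Ang} for smoothing, and linearization near a manifold of equilibria (compare \cite{Cui,Hen,PSZ}). We include the arguments because we need both directions of the stability criterion, as well as instability modulo translations.

We use two known properties of a densely defined generator $\A$ of an analytic semigroup on a Hilbert space $\X$, with domain $\X_0$. First, by \cite{dS}, for $T\le2$ and $V(0)=0$,
\begin{equation}
\|V\|_{L^2(0,T;\X_0)}\le C\|V'-\A V\|_{L^2(0,T;\X)}.\tag{5.1}
\end{equation}
Second, let $\mathcal E(\X)$ be the Banach space of $V\in C([0,2],\X)$ with
$$
\sup_{0<s<t\le2}\ s^{1/2}(t-s)^{-1/2}\|V(t)-V(s)\|_{\X}<\infty,
$$
and define $\mathcal E(\X_0)$ likewise. Then $V\mapsto(V'-\A V,V(0))$ is an isomorphism from $\{V\in\mathcal E(\X_0):V'\in\mathcal E(\X)\}$ onto $\mathcal E(\X)\times\X_0$ \cite[Section 4.3]{Lun}.

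\head{Lemma 5.1}{\em Let $\mathbb O$ be small enough. For $U_0$ near $0$, problem $(2.2)$ has a unique solution on $[0,2]$, and it depends smoothly on $U_0$ in $C([0,2],\X_0)$. The map $\Psi:U_0\mapsto U(1)$ is smooth with values in $H^k(\B)\times H^k(\Sp)$ for every $k$, and $D\Psi(0)=e^{\A}$.}

\pf Uniqueness follows by applying (5.1) to the difference of two solutions, since $D\F-\A$ is small on $\mathbb O$.

For $\mu\in\mathbb R^3$ let $\mathcal D_\mu=(\mu\times x)\cdot\nabla$ act on both components of $U$. It belongs to $L(\X_0,\X)$ and generates a group of rotations $\Theta_{t\mu}$. Consider
$$
V'=c\,\F(V)+\mathcal D_\mu V,\qquad V(0)=U_0.
$$
Composition with $\F$ is smooth from a neighborhood of $0$ in $\mathcal E(\X_0)$ to $\mathcal E(\X)$. By the isomorphism above and the implicit function theorem, there is a small solution $V$ depending smoothly on $(c,\mu,U_0)$ near $(1,0,0)$. The choice $c=1$, $\mu=0$ gives existence, smooth dependence and $D\Psi(0)=e^{\A}$.

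The function $\Theta_{-t\mu}V(t)$ solves $U'=c\,\F(U)$, so uniqueness gives $V(1)=\Theta_\mu U(c)$. Hence $\Theta_\mu U(t)\in\X_0$ is smooth in $(t,\mu,U_0)$ near $(1,0,0)$. Since $\mu$ is a local coordinate on $SO(3)$, each $\Delta_\omega^j\rho(t)$ is a linear combination of $\mu$-derivatives of $\Theta_\mu\rho(t)$ at $\mu=0$. So $\rho(t)$ is smooth in $(t,U_0)$ with values in every $H^k(\Sp)$. Next,
$$
\nabla_\rho\cdot\nabla_\rho\tilde\sigma=f(\tilde\sigma)+\eps\partial_t\tilde\sigma-\eps(\Pi\partial_t\rho)\,x\cdot\nabla_\rho\tilde\sigma,\qquad\tilde\sigma|_{\Sp}=1.
$$
If $\tilde\sigma$ is smooth in $(t,U_0)$ with values in $H^k$, where $k\ge2$, then the right side is smooth with values in $H^{k-1}$. By elliptic regularity $\tilde\sigma$ is smooth with values in $H^{k+1}$. Induction on $k$ finishes the proof.\qed

\head{Lemma 5.2}{\em The stationary solution is exponentially stable if and only if $\hat\A$ has no spectrum in $\re\lambda\ge0$. It is unstable if $\hat\A$ has spectrum in $\re\lambda>0$.}

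\pf Choose a closed complement $\mathbb Y$ of $\mathbb T$ in $\X_0$. The formula $U=U_{[x]}+y$ defines smooth coordinates $(x,y)\in\mathbb R^3\times\mathbb Y$ near $0$. Let $(x_n,y_n)$ be the coordinates of $\Psi^n(U_0)$; in this proof the limiting center is written $x_\infty$. Since $\Psi$ fixes every point $(x,0)$, we have near the origin
\begin{equation}
|x_{n+1}-x_n|\le C\|y_n\|,\qquad\|y_{n+1}-Qy_n\|\le C(|x_n|+\|y_n\|)\|y_n\|.\tag{5.2}
\end{equation}
Here $Q$ is the compact operator induced by $e^{\A}$ on $\mathbb Y\cong\X_0/\mathbb T$. Its nonzero spectrum is the exponential of the spectrum of $\hat\A$. Let $r(Q)$ be its spectral radius.

Suppose that $r(Q)<1$, and choose an equivalent norm with $\|Q\|<\beta<1$. For small $U_0$, induction in (5.2) gives $\|y_n\|\le\beta^n\|y_0\|$ and $|x_n|\le C\|U_0\|$. Thus $x_n$ has a limit $x_\infty$, and $\|U(n)-U_{[x_\infty]}\|\le C\beta^n\|U_0\|$. Lipschitz dependence on the initial value yields (1.5). For $t\ge1$,
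$$
U(t)-U_{[x_\infty]}=\Psi(U(t-1))-\Psi(U_{[x_\infty]}),
$$
so by Lemma 5.1 the same decay holds in any prescribed Sobolev norm. Lemma 2.1 and the Sobolev embedding theorem give (1.6).

Conversely, (1.5) implies $\|y_n\|\le Ce^{-\alpha n}\|U_0\|$. Taking $U_0=ty$ and letting $t\to0$, we get $\|Q^n\|\le Ce^{-\alpha n}$. Hence $r(Q)<1$.

Finally suppose that $r(Q)>1$. There are an invariant splitting $\mathbb Y=\mathbb Y^-\oplus\mathbb Y^+$ with $\mathbb Y^+\ne0$, numbers $1<\beta_1<\beta<\beta_2$, and an equivalent norm $\|y\|=\max(\|y^-\|,\|y^+\|)$ such that
$$
\|Qy^-\|\le\beta_1\|y^-\|,\qquad\|Qy^+\|\ge\beta_2\|y^+\|.
$$
Fix a small $\delta>0$ and start from an arbitrarily small nonzero $U_0\in\mathbb Y^+$. As long as $|x_n|+\|y_n\|\le\delta$, (5.2) preserves the inequality $\|y_n^-\|\le\|y_n^+\|$ and gives
$$
\|y_{n+1}\|\ge\beta\|y_n\|,\qquad|x_{n+1}|\le C\sum_{j\le n}\|y_j\|\le C_1\|y_{n+1}\|.
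$$
So there is a first $n$ with $|x_n|+\|y_n\|>\delta$. This iterate still lies in the coordinate neighborhood, and $\|y_n\|\ge\delta/(1+C_1)$. Its distance from the translates is therefore bounded below independently of $U_0$. By Lemma 5.1 we may replace $U_0$ by $\Psi(U_0)$, which is smooth and as small as we wish in $C^m$.\qed

\head{Proof of Theorem 1.1:}$(i)$ By (1.10), (4.4) and Lemma 4.1, we have $\eps b_l\tau_l\le\frac{21}{19}\eps\tau_0<1$ for every $l$. The assertion follows from Lemmas 4.2, 3.3 and 5.2.

$(iii)$ If $\gamma<\gamma_*$, then $D_l(0)<0$ for some $l\ge2$. If $\eps>\bar\eps$, then $D_1(0)=0$ and $D_1'(0)<0$. Since $D_l(\lambda)\to+\infty$ as $\lambda\to+\infty$, there is a positive zero in either case. Lemmas 3.3 and 5.2 give instability.

$(ii)$ Let $c>19/21$. In (4.5) take $F(s)=G(s)=s+n^2s^n$, so that $f$ and $g$ are convex and $f'/g'\equiv k^2$. Equality holds in (4.2). We pass to the limit there as in Lemma 4.5, using $W(t,0)=\Sigma'(t)/\Sigma'(0)$ and $\Sigma'^2=2\int_0^\Sigma F$. This gives
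$$
-h_\infty'(0)=\int_0^\infty|\Sigma'|\Big(1-\frac{\Sigma'}{\Sigma'(0)}\Big)dt=1-\int_0^1\Big(\frac{\int_0^sF}{\int_0^1F}\Big)^{1/2}ds.
$$
The right side tends to $1$ as $n\to\infty$, so we can fix $n$ with $-cb_2h_\infty'(0)>1$. Then there are small $\lambda_0>0$ and $\gamma>0$ with
$$
\lambda_0+a_2\gamma+b_2[h_\infty(c\lambda_0)-h_\infty(0)]<0.
$$
Take $\eps=ck^2=c\min f'/g'$. By Lemma 4.5, for large $k$ we have $\gamma>\gamma_*$ and $D_2(\lambda_0)<0$. Thus $D_2$ has a positive zero, and the stationary solution is unstable.\qed

\head{Proof of Theorem 1.2:}The cases $\gamma<\gamma_*$ and $\eps>\bar\eps$ are covered by Theorem 1.1$(iii)$. If $\gamma=\gamma_*$ or $\eps=\bar\eps$, then $0$ is in the spectrum of $\hat\A$, and Lemma 5.2 excludes exponential stability.

Now let $\gamma>\gamma_*$. By (4.1),
\begin{equation}
S_l(\xi)\le b_l\min\{\tau_l,\ h_l(0)/\xi\}.\tag{5.3}
\end{equation}
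Hence $l$ and $\xi$ are bounded on $\mathcal C_\gamma$. For $l\ne1$ the function $P_l$ is real analytic on $\mathbb R$, and $P_l(0)>0$. So $\mathcal C_\gamma$ is finite.

Let $\eps<\bar\eps$. By Lemma 4.2, $D_1(\lambda)/\lambda$ has no zero in $\re\lambda\ge0$. For $l\ne1$ we have
\begin{equation}
D_l(i\xi/\eps)=P_l(\xi)+i\xi\big(\eps^{-1}-S_l(\xi)\big).\tag{5.4}
\end{equation}
Since $\eps^{-1}>\tau_1$, one of these $D_l$ vanishes on the imaginary axis if and only if $\eps\in E_\gamma$. In that case exponential stability fails. If $\eps\notin E_\gamma$, Lemma 4.3 shows that these functions have altogether $2N(\eps,\gamma)$ zeros in $\re\lambda>0$. Lemmas 3.3 and 5.2 give exponential stability when $N=0$, and instability otherwise. For $\eps<\min E_\gamma$ the sum defining $N$ is empty, which proves the last assertion.\qed

\head{Proof of Theorem 1.3:}$(i)$ Let $l\ne1$. By Lemma 4.4, $P_l$ decreases strictly from $D_l(0)>0$ to $a_l\gamma-b_lg(1)$. It has exactly one zero $\xi_l(\gamma)$ if $a_l\gamma<b_lg(1)$, and none otherwise. Put $T_l(\gamma)=S_l(\xi_l(\gamma))$ in the first case and $T_l(\gamma)=0$ in the second. Then
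$$
\frac1{\eps_*(\gamma)}=\max\Big\{\tau_1,\ \max_{l\ne1}T_l(\gamma)\Big\}.
$$
Stability for $\eps<\eps_*(\gamma)$ is part of Theorem 1.2. If $\eps>\eps_*(\gamma)$, then either $\eps>\bar\eps$, or $\eps T_l(\gamma)>1$ for some $l$. In the latter case (5.4) and Lemma 4.3 give two zeros of $D_l$ in $\re\lambda>0$. Both cases yield instability.

The number $T_0$ does not depend on $\gamma$. For $l\ge2$, the zero $\xi_l(\gamma)$ increases continuously to $\infty$ as $\gamma$ increases to $b_lg(1)/a_l$. So $T_l$ is continuous and nonincreasing, and by (4.4) it vanishes for $\gamma\ge\frac{21}{10}g(1)$. By (5.3), only a finite set of $l$, independent of $\gamma$, can have $T_l>\tau_1$. The stated properties of $\eps_*$ follow.

$(ii)$ In (4.5) take $F(s)=s$ and $G=G^{(1)}+G^{(2)}$, where
$$
G^{(1)}(s)=\frac1{2n}\log(s+e^{-2n}),\qquad G^{(2)}(s)=200\,ns.
$$
Then $g$ is concave. The quantities $h_l$, $\tau_l$ and $h_\infty$ are linear in $G'$, and we split them accordingly. Estimate (4.1) holds for each part. Here $\Sigma=e^{-t}$ and $W=e^{-t\sqrt{1+\zeta}}$. As $n\to\infty$, locally uniformly in $y\in\mathbb C$,
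\begin{gather*}
h^{(1)}_\infty(y/n)=\int_0^\infty\frac{e^{-2nt(\sqrt{1+y/n}-1)}}{1+e^{2n(t-1)}}\,dt\ \to\ \frac{1-e^{-y}}y,\\
h^{(2)}_\infty(y/n)-h^{(2)}_\infty(0)=200\,n\big[(1+y/n)^{-1/2}-1\big]\ \to\ -100\,y.
\end{gather*}
Take $\gamma=49/20$, so that $a_2\gamma/b_2=7/6$. For a fixed $\theta>0$ put
$$
\eps=\eps(\theta)=\frac{k^2}{nb_2(100+\theta)},\qquad\lambda=b_2(100+\theta)y.
$$
Below, limits are taken first as $k\to\infty$ and then as $n\to\infty$, and ``eventually'' refers to this order. By Lemma 4.5, eventually $\gamma>\gamma_*$, and locally uniformly in $y$
\begin{equation}
b_2^{-1}D_2(\lambda)\to d_\theta(y):=\theta y+\frac16+\frac{1-e^{-y}}y.\tag{5.5}
\end{equation}
Also $k^2\tau_0/n\to100.5$. Hence for all $l\ne2$
$$
\eps b_l\tau_l\le\frac{12}{11}\,\eps\tau_0\to\frac{76}{77}\cdot\frac{100.5}{100+\theta}<1.
$$
By Lemma 4.2, eventually only $D_2$ can contribute spectrum in $\re\lambda\ge0$. Moreover, (4.1) shows that eventually, for all $\re y\ge0$,
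$$
b_2^{-1}|D_2(\lambda)|\ge(100+\theta)|y|-\frac{k^2}n\tau_2^{(2)}|y|-2h_2^{(1)}(0)\ge\frac\theta2|y|-3.
$$
So the relevant zeros lie in the fixed disc $|y|\le6/\theta$. If $d_\theta$ has no imaginary zeros, Hurwitz's theorem and (5.5) show that eventually $D_2$ and $d_\theta$ have the same number of zeros in the closed right half-plane, none of them on its boundary.

It remains to count the zeros of $d_\theta$. We have $d_\theta(0)=7/6$ and
$$
d_\theta(i\xi)=\frac16+\frac{\sin\xi}\xi+i\xi\,(\theta-\chi(\xi)),\qquad\chi(\xi)=\frac{1-\cos\xi}{\xi^2}.
$$
The function $\sin\xi+\xi/6$ is positive on $(0,\pi]$ and on $[2\pi,\infty)$, strictly convex on $(\pi,2\pi)$, and negative at $3\pi/2$. So it has exactly two positive zeros $\xi'<\xi''$. It changes from positive to negative at $\xi'$ and back at $\xi''$. Since $\chi$ is positive and decreasing on $(\pi,2\pi)$, we can choose
$$
0<\theta_2<\chi(\xi'')<\theta_1<\chi(\xi').
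$$
Neither $d_{\theta_1}$ nor $d_{\theta_2}$ has imaginary zeros. By Lemma 4.3, $d_{\theta_1}$ has two zeros in the right half-plane and $d_{\theta_2}$ has none. Fix $n$, and then $k$, large enough for both values of $\theta$. By Lemmas 3.3 and 5.2, the stationary solution is unstable for $\eps_1=\eps(\theta_1)$ and exponentially stable for $\eps_2=\eps(\theta_2)>\eps_1$.\qed

\end{document}
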